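\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\tail}{tail}

\title{A Sharp Criterion for H\"older Continuity for Doubly Nonlinear\\ Fully Fractional Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_t^\alpha\beta(u)+\mathcal Lu=f$, where $\partial_t^\alpha$ is the Marchaud derivative, $\mathcal L$ is an operator of fractional or classical $p$-Laplace type with measurable coefficients, and $\beta$ belongs to a class containing all powers $|u|^{m-1}u$. For all $p>1$ and $m>0$, and in every dimension, we prove that locally bounded weak solutions of arbitrary sign are H\"older continuous if $f$ and the tails in space and time satisfy a Morrey condition. When $u$ and $f$ are bounded from below, this condition is also necessary. Local boundedness is proved in an explicit range of exponents. For linear equations we obtain the optimal integrability exponents of both tails.

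\medskip
\noindent Mathematics Subject Classification (2020): 35R11; 26A33; 35B65; 35K65; 35K67.

\noindent Keywords: Marchaud derivative; Doubly nonlinear equation; Local boundedness; H\"older regularity; Optimal tails; Intrinsic scaling.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the equation
\begin{equation}\label{eq}
\partial_t^\alpha\beta(u)+\mathcal Lu=f\quad\text{in }I\times\Omega,
\end{equation}
posed on a bounded open interval $I$ and a bounded domain $\Omega\subset\R^d$, $d\ge1$. We fix $\alpha\in(0,1)$, $s\in(0,1]$, $p\in(1,\infty)$ and $\Lambda\ge1$. The Marchaud derivative is
\[
\partial_t^\alpha v(t)=c_\alpha\int_0^\infty\frac{v(t)-v(t-h)}{h^{1+\alpha}}\dd h,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.
\]
Its adjoint $\partial^{*}$ is obtained by writing $t+h$ for $t-h$. For $s<1$, the operator $\mathcal L$ is defined by the form
\[
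\mathcal E_t(u,\varphi)=\frac12\iint_{\R^d\times\R^d}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K(t,x,y)\dd x\dd y,
\]
where $K$ is measurable, symmetric in $x,y$, and $\Lambda^{-1}\le |x-y|^{d+sp}K\le\Lambda$. For $s=1$ we take $\mathcal E_t(u,\varphi)=\int_\Omega\mathbf a(t,x,u,Du)\cdot D\varphi\dd x$, with a Carath\'eodory field satisfying $\mathbf a(t,x,u,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p$ and $|\mathbf a(t,x,u,\xi)|\le\Lambda|\xi|^{p-1}$. The function $\beta:\R\to\R$ is continuous and strictly increasing, $\beta(0)=0$, and
\begin{equation}\label{qs}
\Lambda^{-1}\le\frac{\beta(a+h)-\beta(a)}{\beta(a)-\beta(a-h)}\le\Lambda\qquad\text{for all }a\in\R,\ h>0.
\end{equation}
This is the quasisymmetry condition of Beurling and Ahlfors \cite{BA56}. Every power $\beta(a)=|a|^{m-1}a$, $m>0$, satisfies it with a constant depending on $m$. Thus \eqref{eq} includes the time-fractional versions of the $p$-Laplace, porous medium and fast diffusion equations, with local or nonlocal diffusion.

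We speak of the \emph{linear case} when $p=2$ and $\beta(a)=a$. In this case, for second order operators, Zacher \cite{Z13} proved that bounded solutions are H\"older continuous. Kubica, Ryszewska and Zacher \cite{KRZ26} extended his theorem to general memory kernels. These results allow $f$ in mixed Lebesgue spaces, but require the whole history of $u$ to be bounded. For $s<1$, Allen, Caffarelli and Vasseur \cite{ACV16} obtained H\"older estimates for global solutions with bounded $f$, and Jia, Peng and Yang \cite{JPY} proved a weak Harnack inequality. The work closest to ours is that of Ma, Xiong and Zhang \cite{MXZ}. They introduced a tail in time, and studied boundedness and H\"older continuity of local solutions in the linear case. Their H\"older theorem assumes that $d>2$, that $f\in L^\infty_tL^{d/s}_x$, and that both tails are bounded. They leave open the question of more natural tail assumptions.

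For the first order time derivative, that question was settled by Kassmann and Weidner \cite{KW23}: a tail in $L^{1+\eps}_t$ gives H\"older continuity. For the fractional $p$-Laplacian see \cite{BK24,KWZ26,L24}. Doubly nonlinear equations of first order in time are understood only in certain ranges of $(m,p)$; we refer to \cite{SSY26} for a recent account.

Less is known about degenerate or singular equations with memory. Global bounds for equations of $p$-Laplace type are due to Vergara and Zacher \cite{VZ10}, and bounded solutions of porous medium type equations were constructed in \cite{WWZ21}. H\"older continuity has been studied for a porous medium flow with nonlocal pressure \cite{ACV17} and for a porous medium equation with fractional diffusion \cite{DNA18}. We know of no earlier H\"older estimate for \eqref{eq} with $p\neq2$, even for bounded solutions of $\partial^\alpha_tu=\Delta_pu$.

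Our aim is to treat all these exponents at once, and to identify the condition on $f$ and the tails that H\"older continuity requires. Put $\ell=sp/\alpha$. For $z_0=(t_0,x_0)$ let
\[
Q_{T,R}(z_0)=(t_0-T,t_0)\times B_R(x_0),\qquad Q_R(z_0)=Q_{R^\ell,R}(z_0).
\]
Following \cite{DKP16} and \cite{MXZ} respectively, but without taking roots, we define
\begin{align*}
\Tail(u(t);x_0,\rho)&=\rho^{sp}\int_{\R^d\setminus B_\rho(x_0)}\frac{|u(t,y)|^{p-1}}{|y-x_0|^{d+sp}}\dd y,\\
\tail(u(x);t_0,\rho)&=\rho^{sp}\int_{-\infty}^{t_0-\rho^\ell}\frac{|\beta(u(\tau,x))|}{(t_0-\tau)^{1+\alpha}}\dd\tau .
\end{align*}
When $s=1$, the term $\Tail$ and all other integrals against a spatial kernel of order $d+sp$ are understood to be zero. For $0<\eps\le sp$ and a function $g$ on $\R^{1+d}$, we use the Morrey norm
\[
\|g\|_\eps=\sup_{z\in\R^{1+d},\ r>0}r^{sp-\eps}\fint_{Q_r(z)}|g| .
\]
The source and the two tails enter our estimates only through the scale invariant quantity
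\begin{equation}\label{defM}
\begin{gathered}
\M_\eps(z_0;R,\rho)=R^{\eps-sp}\|g_{R,\rho}\|_\eps,\\
g_{R,\rho}(t,x)=\chi_{Q_R(z_0)}\big(R^{sp}|f(t,x)|+\Tail(u(t);x_0,\rho)+\tail(u(x);t_0,\rho)\big).
\end{gathered}
\end{equation}

\begin{definition}\label{def}
Let $f\in L^1_{\rm loc}(I\times\Omega)$. A measurable function $u$ on $(-\infty,\sup I)\times\R^d$ is a local weak solution of \eqref{eq} if $u\in L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))$, if
\[
\int_B\int_{-\infty}^{t_2}\frac{|\beta(u(\tau,x))|}{(1+|\tau|)^{1+\alpha}}\dd\tau\dd x+\int_{t_1}^{t_2}\int_{\R^d}\frac{|u(t,y)|^{p-1}}{(1+|y|)^{d+sp}}\dd y\dd t<\infty
\]
whenever $(t_1,t_2)\times B\Subset I\times\Omega$, and if
\begin{equation}\label{weak}
\iint\beta(u)\,\partial^*\varphi\dd x\dd t+\int_I\mathcal E_t(u,\varphi)\dd t=\iint f\varphi\dd x\dd t\qquad\text{for all }\varphi\in C_c^\infty(I\times\Omega).
\end{equation}
\end{definition}

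Up to normalizing constants, the formulation in \cite{MXZ} is \eqref{weak} after an integration by parts, and its function class is contained in ours. We call $d,\alpha,s,p,\Lambda,\eps$ the \emph{data}. Our first result concerns local boundedness.

\begin{theorem}\label{thm:bdd}
Let $\beta(a)=|a|^{m-1}a$, where $m>0$ and
\begin{equation}\label{range}
1-\frac{sp}{d}<\frac{p}{m+1}<\frac1{1-\alpha}.
\end{equation}
Let $u$ be a local weak solution of \eqref{eq} with $|u|^{\frac{m-1}2}u\in H^{\alpha/2}_{\rm loc}(I;L^2_{\rm loc}(\Omega))$. If $Q_R(z_0)\Subset I\times\Omega$ and $\M_\eps(z_0;R,R/2)<\infty$, then $u$ is bounded in $Q_{3R/4}(z_0)$. If moreover $m=p-1$, then
\begin{equation}\label{supest}
\sup_{Q_{R/2}(z_0)}|u|^{p-1}\le C\Big(\fint_{Q_R(z_0)}|u|^{p-1}+\M_\eps(z_0;R,R/2)\Big),
\end{equation}
where $C$ depends only on the data.
\end{theorem}

The next theorem is our main result. It places no restriction on $d$, $p$ or the sign of $u$, and $\beta$ is subject only to the standing assumptions. We write
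\[
[u]_{\gamma;Q}=\sup_{(t,x)\ne(\tau,y)\in Q}\frac{|u(t,x)-u(\tau,y)|}{(|t-\tau|^{1/\ell}+|x-y|)^\gamma}.
\]

\begin{theorem}\label{thm:hol}
There is $\gamma\in(0,1)$, depending only on the data, with the following property. Let $u$ be a local weak solution of \eqref{eq}, let $Q_R(z_0)\Subset I\times\Omega$, and let $M>0$ satisfy
\[
\sup_{Q_R(z_0)}|u|\le M,\qquad \M_\eps(z_0;R,R)\le M^{p-1}.
\]
Then, after a modification on a null set,
\[
[u]_{\gamma;Q_{R/2}(z_0)}\le CMR^{-\gamma},
\]
where $C$ depends only on the data and on $\beta(M)/M^{p-1}$.
\end{theorem}

The Morrey condition is also necessary, in the following sense.

\begin{theorem}\label{thm:nec}
Let $u$ be a local weak solution of \eqref{eq} that is locally bounded in $I\times\Omega$. Suppose that $u$ and $f$ are bounded from below on their domains of definition. Then $u$ is locally H\"older continuous in $I\times\Omega$ if and only if for each $Q_R(z_0)\Subset I\times\Omega$ there is $\eps\in(0,sp]$ with $\M_\eps(z_0;R,R)<\infty$.
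\end{theorem}

Here the H\"older exponent may depend on the compact subset. Theorem \ref{thm:nec} is an analogue of the characterization of H\"older continuous $p$-superharmonic functions by the growth of their Riesz measures \cite{RZ90,KM94}. In the setting of \cite{MXZ} we obtain the following statement.

\begin{corollary}\label{cor}
In the linear case, let $u\in H^{\alpha/2}_{\rm loc}(I;L^2_{\rm loc}(\Omega))$ be a local weak solution, and let $q,r,q_1,r_1\in[1,\infty]$ satisfy
\begin{equation}\label{exps}
\frac1{\alpha q}+\frac d{2sr}<1,\qquad q_1>\frac1\alpha,\qquad r_1>\frac d{2s}.
\end{equation}
There are $C$ and $\gamma\in(0,1)$, depending only on $d,\alpha,s,\Lambda$ and these exponents, such that for every $Q_R=Q_R(z_0)\Subset I\times\Omega$,
\begin{align*}
\sup_{Q_{R/2}}|u|+R^\gamma[u]_{\gamma;Q_{R/4}}\le{}&C\fint_{Q_R}|u|+CR^{2s-\frac{2s}{\alpha q}-\frac dr}\|f\|_{L^q_tL^r_x(Q_R)}\\
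&+C\Big(\fint_{t_0-R^\ell}^{t_0}\Tail(u(t);x_0,\tfrac R2)^{q_1}\dd t\Big)^{\frac1{q_1}}
+C\Big(\fint_{B_R(x_0)}\tail(u(x);t_0,\tfrac R2)^{r_1}\dd x\Big)^{\frac1{r_1}}.
\end{align*}
\end{corollary}

\begin{remark}
The hypotheses of \cite{MXZ} correspond to $d>2$, $r=d/s$ and $q=q_1=r_1=\infty$. The thresholds for $q_1$ and $r_1$ in \eqref{exps} are optimal (Remark \ref{rem:exp}). In particular, an $L^2$ tail in the time variable, as discussed in \cite[Remark 1.4]{MXZ}, suffices exactly when $\alpha>1/2$.

Our tails start at a radius smaller than that of the cylinder over which $|u|$ is averaged, as in \cite{DKP16} and \cite[(3.1)]{MXZ}. In the estimate displayed in \cite[Theorem 1.3]{MXZ} the two radii coincide. Remark \ref{rem:radius} shows that this form cannot hold in general. No result of \cite{MXZ} is used below.
\end{remark}

\begin{remark}
We use De Giorgi's method with DiBenedetto's intrinsic scaling \cite{Dib93}. The positive cross term in the nonlocal energy inequality goes back to \cite{CCV11}; see also \cite{C17,L24}. The memory was already used to carry positivity forward in time in \cite{Z13,ACV16}. The main new point is the arrangement in Lemma \ref{lem:growth}. We first spread positivity in space within a very long cylinder. The memory then transports it, in a single step, to a cylinder that is intrinsic for a much lower level. The two heights can be matched for every $\beta$ and $p$, so degenerate and singular equations need not be distinguished. Our constants are not claimed to be stable as $\alpha\to1$ or $s\to1$, and we do not treat the more general memory kernels of \cite{ACV16,KRZ26}.
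\end{remark}

Section \ref{sec2} contains the auxiliary results and the Caccioppoli inequality. Theorem \ref{thm:bdd} is proved in Section \ref{sec3}, and Theorem \ref{thm:hol} and Corollary \ref{cor} in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{thm:nec} and the counterexamples.

\section{Preliminaries}\label{sec2}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on the data. Suprema and pointwise inequalities are understood up to null sets. We omit the vertex of a cylinder when it is the origin. We write $a_\pm=\max\{\pm a,0\}$ and $N=d+\ell$, so that $N>sp$. For a ball $B$ we set
\[
[v]_{B}^p=\int_B\int_B\frac{|v(x)-v(y)|^p}{|x-y|^{d+sp}}\dd y\dd x\quad(s<1),\qquad [v]_B^p=\int_B|Dv|^p\dd x\quad(s=1).
\]

\subsection{Auxiliary results}

Let $u$ be a local weak solution, $T,R,\omega>0$ and $\mu\in\R$. Then $v$ below solves an equation of the form \eqref{eq}, with the same $\Lambda$, with nonlinearity $\tilde\beta$ and with source $\tilde f$:
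\begin{equation}\label{scale}
\begin{gathered}
v(t,x)=\pm\frac{u(t_1+Tt,x_1+Rx)-\mu}{\omega},\qquad
\tilde\beta(a)=\pm\frac{R^{sp}}{T^\alpha\omega^{p-1}}\big(\beta(\mu\pm\omega a)-\beta(\mu)\big),\\
\tilde f(t,x)=\pm R^{sp}\omega^{1-p}f(t_1+Tt,x_1+Rx).
\end{gathered}
\end{equation}
Under the same change of variables,
\begin{equation}\label{morscale}
\|g(t_1+T\cdot,x_1+R\,\cdot)\|_\eps\le C\min\{T^{1/\ell},R\}^{\eps-sp}\|g\|_\eps .
\end{equation}
Indeed, $Q_{Tr^\ell,Rr}(z)$ is covered by translates of $Q_{r\min\{T^{1/\ell},R\}}$ of total measure at most $C|Q_{Tr^\ell,Rr}|$.

\begin{lemma}\label{lem:beta}
There are $\kappa\in(0,1)$ and $c,C>0$, depending only on $\Lambda$, such that for $a\le a'<b'\le b$,
\[
c\Big(\frac{b'-a'}{b-a}\Big)^{1/\kappa}\le\frac{\beta(b')-\beta(a')}{\beta(b)-\beta(a)}\le C\Big(\frac{b'-a'}{b-a}\Big)^{\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{qs}, each half of an interval carries a fraction between $\frac1{1+\Lambda}$ and $\frac\Lambda{1+\Lambda}$ of its $\mathrm d\beta$-measure. Suppose $2^{-n-1}<\frac{b'-a'}{b-a}\le2^{-n}$. Then $[a',b']$ is covered by two dyadic subintervals of $[a,b]$ of generation $n$, and contains one of generation $n+2$.
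\end{proof}

\begin{lemma}\label{lem:it} {\rm(\cite[Chapter I, Lemma 4.1]{Dib93}, \cite[Lemma 6.1]{Giu})}

{\rm(i)} Let $C_0,b>1$, $\delta>0$ and $Y_i\ge0$. If $Y_{i+1}\le C_0b^iY_i^{1+\delta}$ and $Y_0\le C_0^{-1/\delta}b^{-1/\delta^2}$, then $Y_i\le b^{-i/\delta}Y_0$ for all $i$. Since this follows by induction, the recursion is needed only when $Y_i\le1$.

{\rm(ii)} Let $S\ge0$ be bounded on $[r_1,r_2]$, and suppose $S(r')\le\frac12S(r)+H(r-r')^{-a}$ for $r_1\le r'<r\le r_2$, where $a>0$. Then $S(r_1)\le C(a)H(r_2-r_1)^{-a}$.
\end{lemma}

The next lemma replaces the Sobolev inequality. Part (i) is a trace inequality in the spirit of Adams \cite{A71}. We prove it by the chaining and covering argument of Heinonen and Koskela \cite{HK98}.

\begin{lemma}\label{lem:level}
Let $Q=J\times B$, where the length of the interval $J$ and the radius of the ball $B$ lie in $[\min\{\frac12,2^{-\ell}\},1]$. Let $q\ge1$, let $W\in L^p(J;W^{s,p}(B))$ with $0\le W\le1$, and put
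\[
E_1=\int_Q\int_J\frac{|W(t,x)-W(\tau,x)|^q}{|t-\tau|^{1+\alpha}}\dd\tau\dd z,\qquad E_2=\int_J[W(t)]_B^p\dd t,\qquad E_3=|\{W>0\}|.
\]
Let $\delta_0=\eps/(2N-2sp+\eps)$. The following hold with constants depending on the data and $q$.

{\rm(i)} For every $g$ we have $\int_{\{W=1\}}|g|\le C\|g\|_\eps(E_1+E_2+E_3)^{1+\delta_0}$.

{\rm(ii)} There is $C_*$ such that if $T,R\in(0,1]$ and $TR^d\ge C_*E_3$, then $|\{W=1\}|\le C(T^\alpha E_1+R^{sp}E_2)$.
\end{lemma}

\begin{proof}
Write $E_i=\int_Qe_i\dd z$, where $z=(t,x)$ and the $e_i$ are the obvious densities, and let $e=e_1+e_2+e_3$. For $z\in Q$, $T\le2^\ell$ and $R\le2$, put
\[
U=U_{T,R}(z)=Q\cap\big((t-T,t+T)\times B_R(x)\big).
\]
This is the product of an interval and a convex set, whose measures are comparable to $T$ and $R^d$. With $(t,x)$ and $(\tau,y)$ ranging over $U$, we have
\begin{equation}\label{poinc}
\fint_U\fint_U|W(t,x)-W(\tau,x)|^q\le CT^\alpha\fint_Ue_1,\qquad
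\fint_U\fint_U|W(\tau,x)-W(\tau,y)|^p\le CR^{sp}\fint_Ue_2 .
\end{equation}
For $s=1$, the second bound is the Poincar\'e inequality on convex sets. The other bounds follow by estimating the kernels from below.

(i) Let $z\in Q$ satisfy $W(z)=1$. Put $r_j=2^{1-j}$, $U_j=U_{r_j^\ell,r_j}(z)$ and $a_j=r_j^{sp-N}\int_{U_j}e$. Then $U_0=Q$, and for almost every such $z$ the averages $W_{U_j}$ tend to $1$. By \eqref{poinc} and H\"older's inequality,
\[
1\le W_{U_0}+\sum_{j\ge0}|W_{U_{j+1}}-W_{U_j}|\le C\sum_{j\ge0}\big(a_j^{1/q}+a_j^{1/p}\big).
\]
Hence $a_j\ge cr_j^{\eps/2}$ for some $j$. In other words, $z$ is the centre of a box $P=(t-r^\ell,t+r^\ell)\times B_r(x)$ with $r\le2$ and
\[
r^{N-sp+\eps/2}\le C\int_{P\cap Q}e .
\]
These boxes are balls for the metric $\max\{|t-\tau|^{1/\ell},|x-y|\}^{\min\{1,\ell\}}$. Vitali's lemma gives disjoint boxes $P_i$, with parameters $r=\rho_i$, whose enlargements by a fixed factor cover almost all of $\{W=1\}$. Since $N-sp+\eps=(1+\delta_0)(N-sp+\eps/2)$, we obtain
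\[
\int_{\{W=1\}}|g|\le C\|g\|_\eps\sum_i\rho_i^{N-sp+\eps}\le C\|g\|_\eps\sum_i\Big(\int_{P_i\cap Q}e\Big)^{1+\delta_0}\le C\|g\|_\eps\Big(\int_Qe\Big)^{1+\delta_0}.
\]

(ii) If $C_*$ is large, then $W=0$ on at least half of each set $U=U_{T,R}(z)$. If $W(t,x)=1$ and $W(\tau,y)=0$, then one of the two differences in \eqref{poinc} is at least $\frac12$. Therefore $|\{W=1\}\cap U|\le C\int_U(T^\alpha e_1+R^{sp}e_2)$. We sum this over a covering of $Q$ by such sets with bounded overlap.
\end{proof}

\subsection{Caccioppoli inequality}

Definition \ref{def} assumes no regularity in time. To test with functions of $u$, we convolve the equation so that the memory kernel becomes bounded. This idea is due to Zacher, who uses Yosida approximations (see \cite{Z19}). Here an explicit kernel is available. For $\sigma>0$ put
\[
j_\sigma(h)=c_\alpha(h+\sigma)^{-1-\alpha},\qquad \partial_\sigma v(t)=\int_0^\infty(v(t)-v(t-h))j_\sigma(h)\dd h .
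\]

\begin{lemma}\label{lem:test}
Let $u$ be a local weak solution and $B\Subset\Omega$ a ball. If $\varphi\in L^p(\R;W^{s,p}(\R^d))$ is bounded and has compact support in $I\times B$, then
\[
\lim_{\sigma\to0}\iint\varphi\,\partial_\sigma\beta(u)\dd z+\int_I\mathcal E_t(u,\varphi)\dd t=\iint f\varphi\dd z .
\]
\end{lemma}

\begin{proof}
The functions
\[
\varrho_\sigma(r)=\frac{\sin\pi\alpha}{\pi}\,\frac{\sigma^{1-\alpha}r^{\alpha-1}}{r+\sigma}=\sigma^{-1}\varrho_1(r/\sigma),\qquad r>0,
\]
are probability densities. The Beta integral $\int_0^1\frac{y^{\alpha-1}(1-y)^{-\alpha}}{y+a}\dd y=\frac{\pi}{\sin\pi\alpha}a^{\alpha-1}(1+a)^{-\alpha}$ gives
\begin{equation}\label{conv}
\int_0^h(h-r)^{-\alpha}\varrho_\sigma(r)\dd r=(h+\sigma)^{-\alpha}.
\end{equation}
Suppose that $\varphi$ vanishes for $t\notin[t_1,t_2]\subset I$, and set $\varphi^\sigma(t,x)=\int_0^\infty\varrho_\sigma(r)\varphi(t+r,x)\dd r$. Choose $a>0$ with $t_1-2a\in I$, and a smooth function $\zeta(t)$ equal to $0$ for $t\le t_1-2a$ and to $1$ for $t\ge t_1-a$. The remainder $\omega_\sigma=(1-\zeta)\varphi^\sigma$ vanishes for $t\ge t_1-a$. With constants independent of $\sigma$, it satisfies
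\[
|\omega_\sigma|+(1+|t|)|\partial_t\omega_\sigma|\le C\|\varphi\|_{L^\infty}\sigma^{1-\alpha}(1+|t|)^{\alpha-2}.
\]
Splitting the integral defining $\partial^*$ at $h=(1+|t|)/2$, we find
\begin{equation}\label{rem}
|\partial^*\omega_\sigma|\le C\|\varphi\|_{L^\infty}\sigma^{1-\alpha}(1+|t|)^{-1-\alpha}\chi_{(-\infty,t_1)\times B}.
\end{equation}

Assume first that $\varphi$ is smooth. Then $\partial^*\varphi(t)=-\frac1{\Gamma(1-\alpha)}\int_0^\infty\partial_t\varphi(t+h)h^{-\alpha}\dd h$. By \eqref{conv} and an integration by parts, $\partial^*\varphi^\sigma(t)=\int_0^\infty(\varphi(t)-\varphi(t+h))j_\sigma(h)\dd h$. Testing \eqref{weak} with $\zeta\varphi^\sigma$ therefore gives
\begin{equation}\label{reg}
\iint\varphi\,\partial_\sigma\beta(u)-\iint\beta(u)\,\partial^*\omega_\sigma+\int_I\mathcal E_t(u,\zeta\varphi^\sigma)\dd t=\iint f\zeta\varphi^\sigma .
\end{equation}
For fixed $\sigma$, each term is continuous along uniformly bounded sequences of functions $\varphi$ that have a common compact support in $(t_1-a,\sup I)\times B$ and converge in $L^p(\R;W^{s,p})$. This follows from H\"older's inequality for the local part of $\mathcal E_t$, and from dominated convergence for the rest. By mollification, \eqref{reg} holds for the given $\varphi$.

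As $\sigma\to0$, the second term tends to zero by \eqref{rem}. Also $\zeta\varphi^\sigma\to\varphi$ in $L^p(\R;W^{s,p})$, boundedly and with a common compact support. The claim follows.
\end{proof}

For a level $k\in\R$ we define
\[
D_\pm(a,b)=\int_{\min\{a,b\}}^{\max\{a,b\}}\big|(a-k)_\pm-(\xi-k)_\pm\big|\dd\beta(\xi).
\]

\begin{lemma}\label{lem:cacc}
Let $u$ be a local weak solution, $Q=Q_{T,R}(z_0)\Subset I\times\Omega$, $0<T'<T$ and $0<R'<R$. Write $Q'=Q_{T',R'}(z_0)=J'\times B'$ and $Q''=Q_{\frac{T+T'}2,\frac{R+R'}2}(z_0)$. For $k\in\R$ put
\begin{align*}
F_\pm(t,x)&=f_\pm(t,x)+\int_{\R^d\setminus B_R(x_0)}\frac{(u(t,y)-k)_\pm^{p-1}}{|x-y|^{d+sp}}\dd y+\int_{-\infty}^{t_0-T}\frac{(\beta(u(\tau,x))-\beta(k))_\pm}{(t-\tau)^{1+\alpha}}\dd\tau,\\
G_\pm(t,x)&=\int_{B'}\frac{(u(t,y)-k)_\pm^{p-1}}{|x-y|^{d+sp}}\dd y .
\end{align*}
Then $w=(u-k)_\pm$ satisfies
\begin{equation}\label{cacc}
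\begin{split}
&\int_{Q'}\int_{t_0-T'}^t\frac{D_\pm(u(t,x),u(\tau,x))}{(t-\tau)^{1+\alpha}}\dd\tau\dd z+\int_{J'}[w(t)]_{B'}^p\dd t+\int_{Q'}w\,(F_\mp+G_\mp)\dd z\\
&\qquad\le C\int_Q\Big(\frac{w\,|\beta(u)-\beta(k)|}{(T-T')^\alpha}+\frac{w^p}{(R-R')^{sp}}\Big)\dd z+C\int_{Q''}wF_\pm\dd z .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scale} it suffices to treat the upper sign. We may assume that the right side is finite. Write $t_1=t_0-T$ and $B=B_R(x_0)$. Take Lipschitz functions $\eta(t)$ and $\phi(x)$ with values in $[0,1]$ such that
\begin{itemize}
\item $\eta=1$ for $t\ge t_0-T'$, $\eta=0$ for $t\le t_0-\frac{T+T'}2$, and $|\eta'|\le\frac2{T-T'}$;
\item $\phi=1$ on $B'$, $\phi=0$ outside $B_{\frac{R+R'}2}(x_0)$, and $|D\phi|\le\frac2{R-R'}$.
\end{itemize}
For $L>0$ let $\psi(a)=\min\{(a-k)_+,L\}$. We apply Lemma \ref{lem:test} to $\varphi=\chi_{\{t<t_0\}}\eta\phi^p\psi(u)$.

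\emph{The time term.} Put $\Psi(a)=\int_k^a\psi\dd\beta$, so that $0\le\Psi(u)\le\psi(u)|\beta(u)-\beta(k)|$. We use the following form of the fundamental identity (cf.\ \cite{Z19}):
\[
\psi(a)(\beta(a)-\beta(b))=\Psi(a)-\Psi(b)+D^L(a,b),\qquad D^L(a,b)=\int_b^a(\psi(a)-\psi(\xi))\dd\beta(\xi)\ge0 .
\]
We apply it with $a=u(t,x)$ and $b=u(\tau,x)$ for $t_1<\tau<t$. Fix $x$ and abbreviate $\Psi_t=\Psi(u(t,x))$. By Fubini's theorem,
\begin{align*}
\int_{t_1}^{t_0}\eta(t)\int_{t_1}^t(\Psi_t-\Psi_\tau)j_\sigma(t-\tau)\dd\tau\dd t
&=\int_{t_1}^{t_0}\Psi_t\Big[\eta(t)\int_0^{t-t_1}j_\sigma\dd h-\int_0^{t_0-t}\eta(t+h)j_\sigma\dd h\Big]\dd t\\
&\ge\int_{t_1}^{t_0}\Psi_t\Big[\int_0^\infty(\eta(t)-\eta(t+h))j_\sigma\dd h-\eta(t)\int_{t-t_1}^\infty j_\sigma\dd h\Big]\dd t .
\end{align*}
The last bracket is at least $-C(T-T')^{-\alpha}$, because $|\eta(t+h)-\eta(t)|\le\min\{1,\frac{2h}{T-T'}\}$ and $t-t_1\ge\frac{T-T'}2$ wherever $\eta(t)\neq0$. For $\tau\le t_1$ we use instead
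\[
\psi(a)(\beta(a)-\beta(b))\ge\psi(a)\big[(\beta(b)-\beta(k))_--(\beta(b)-\beta(k))_+\big].
\]
Now let $\sigma\to0$ and then $L\to\infty$. We have $j_\sigma(h)\uparrow c_\alpha h^{-1-\alpha}$, $\psi(u)\uparrow w$ and $D^L\uparrow D_+$. By monotone convergence we obtain all the terms of \eqref{cacc} that involve $\beta$.

\emph{The space term for $s<1$.} If $x\in B$, $y\notin B$ and $\varphi(t,x)>0$, then
\[
|u(x)-u(y)|^{p-2}(u(x)-u(y))\ge(u(y)-k)_-^{p-1}-(u(y)-k)_+^{p-1}.
\]
This yields the spatial parts of $F_-$ and $F_+$. On $B\times B$ we can let $L\to\infty$ at once, since $\phi^p\psi(u)\to\phi^pw$ in $L^p(t_1,t_0;W^{s,p}(B))$. By symmetry, assume that $U=u(x)-u(y)\ge0$, and consider
\[
X=U^{p-1}\big(\phi(x)^pw(x)-\phi(y)^pw(y)\big).
\]
If $w(y)=0$ or $\phi(x)\ge\phi(y)$, then $X\ge0$. Otherwise $U=w(x)-w(y)$, and Young's inequality gives
\[
X\ge(\phi(y)U)^p-p(\phi(y)U)^{p-1}w(x)|\phi(x)-\phi(y)|\ge-Cw(x)^p|\phi(x)-\phi(y)|^p .
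\]
For $x,y\in B'$ we have the better bound
\[
X=U^{p-1}(w(x)-w(y))\ge\tfrac12|w(x)-w(y)|^p+\tfrac12w(x)(u(y)-k)_-^{p-1}.
\]
Since $\int_{\R^d}|\phi(x)-\phi(y)|^p|x-y|^{-d-sp}\dd y\le C(R-R')^{-sp}$, integration gives the remaining spatial terms.

\emph{The space term for $s=1$.} We again let $L\to\infty$, and use
\[
\mathbf a(t,x,u,Du)\cdot D(\phi^pw)\ge c\,\phi^p|Dw|^p-Cw^p|D\phi|^p .
\]

Finally, we write $f\varphi=f_+\varphi-f_-\varphi$ and move the second term to the left side. This proves \eqref{cacc}.
\end{proof}

\section{Local boundedness}\label{sec3}

In this section the constants may also depend on $m$.

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
By \eqref{scale} we may take $z_0=0$ and $R=1$. Let $g=g_{1,1/2}$ be as in \eqref{defM}, and put $\bar p=\max\{p,m+1\}$ and $\underline p=\min\{p,m+1\}>1$. For $0<h'<h\le2h'$ define
\[
W_{h',h}=\min\Big\{1,\frac{(u-h')_+}{h-h'}\Big\}.
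\]
We use Lemma \ref{lem:level} with $q=2$. Steps 1 and 2 apply equally to $-u$.

\emph{Step 1: $gu\in L^1(Q_1)$.} Let $h\ge1$. The increments of $W_{h/2,h}$ are at most $Ch^{-1}$ times those of $u$, and at most $Ch^{-(m+1)/2}$ times those of $|u|^{(m-1)/2}u$. Hence $E_1+E_2+E_3\le C(u)h^{-\underline p}$ on $Q_1$. Lemma \ref{lem:level}(i) gives $\int_{\{u\ge h\}}g\le C(u)\|g\|_\eps h^{-\underline p}$, which is integrable over $h\ge1$.

\emph{Step 2: the iteration.} We claim that there are $M_0\ge2$ and $a>0$, and a constant $c_1>0$ depending also on an upper bound for $\|g\|_\eps$, such that for $\frac12\le r'<r\le1$ and $M\ge M_0$,
\begin{equation}\label{claim}
\int_{Q_r\cap\{u>M/2\}}(u^{\bar p}+gu)\le c_1(r-r')^a\quad\Longrightarrow\quad u\le M\text{ in }Q_{r'} .
\end{equation}
Put
\[
k_i=M(1-2^{-i-1}),\qquad r_i=r'+2^{-i}(r-r'),\qquad Y_i=\int_{Q_{r_i}\cap\{u>k_i\}}(u^{\bar p}+gu).
\]
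The symbol $K_i$ denotes any quantity of the form $C(2^i/(r-r'))^C$. Apply Lemma \ref{lem:cacc} to $(u-k_i)_+$ with $Q=Q_{r_i}$ and $Q'=Q_{r_{i+1}}$. Since $r_i\ge\frac12$, we have $F_+\le K_ig$ on $Q''$. Since $k_i\ge1$, the right side of \eqref{cacc} is then at most $K_iY_i$.

For $h\ge k_{i+1}$ let $h'=hk_i/k_{i+1}$ and $W=W_{h',h}$. Then $h'\ge k_i$ and $h-h'\ge2^{-i-2}h$. As $\beta'\ge ch^{m-1}$ on $[h',h]$, restricting the integral defining $D_+$ to $[h',h]$ gives
\[
D_+(u(t,x),u(\tau,x))\ge c\,h^{m-1}(h-h')^2|W(t,x)-W(\tau,x)|^2 .
\]
Thus on $Q_{r_{i+1}}$,
\begin{equation}\label{energies}
E_1\le K_ih^{-m-1}Y_i,\qquad E_2\le K_ih^{-p}Y_i,\qquad E_3\le2^{\bar p}h^{-\bar p}Y_i .
\end{equation}

Set $n=\frac1\alpha+\frac d{sp}$ and $\vartheta=\frac{\bar p-m-1}\alpha+\frac{(\bar p-p)d}{sp}$. Condition \eqref{range} says precisely that $\vartheta<\bar p$. Fix $\delta\in(0,\delta_0]$ with $n\delta\le1$ and $n\delta+\vartheta<\bar p$. Suppose $0<Y_i\le1$, and define $T,\rho\in(0,1]$ by
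\[
T^\alpha=Y_i^\delta h^{m+1-\bar p-\delta},\qquad \rho^{sp}=Y_i^\delta h^{p-\bar p-\delta}.
\]
If $M_0$ is large, then $T\rho^d=Y_i^{n\delta}h^{-n\delta-\vartheta}\ge C_*2^{\bar p}h^{-\bar p}Y_i$ for all $h\ge M_0/2$. The two parts of Lemma \ref{lem:level} and \eqref{energies} now yield, for all $h\ge k_{i+1}$,
\[
|Q_{r_{i+1}}\cap\{u\ge h\}|\le K_ih^{-\bar p-\delta}Y_i^{1+\delta},\qquad
\int_{Q_{r_{i+1}}\cap\{u\ge h\}}g\le K_i\|g\|_\eps h^{-\underline p}Y_i^{1+\delta}.
\]
By the layer cake formula, $Y_{i+1}\le K_i(1+\|g\|_\eps)Y_i^{1+\delta}$. This also holds when $Y_i=0$. Lemma \ref{lem:it}(i) now proves \eqref{claim}.

By Step 1 and $u\in L^{\bar p}(Q_1)$, the integral in \eqref{claim} tends to zero as $M\to\infty$. Taking $r=1$ and $r'=\frac34$, we conclude that $u$ is bounded in $Q_{3/4}$.

\emph{Step 3: the case $m=p-1$.} Let $S(r)=\sup_{Q_r}|u|$ and $H^{p-1}=\int_{Q_1}|u|^{p-1}+\|g\|_\eps$. We may assume $H>0$. For $L\ge H$, the function $u/L$ solves an equation of the same type, and $g$ is replaced by $L^{1-p}g$, whose Morrey norm is at most one. For $\pm u/L$, the integral in \eqref{claim} is at most $CL^{-p}S(r)H^{p-1}$. Given $\frac12\le r'<r\le\frac34$, choose
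\[
L=\frac{S(r)}{2M_0}+C_1(r-r')^{-\frac a{p-1}}H .
\]
The integral is then at most $2CM_0C_1^{1-p}(r-r')^a$. For large $C_1$, we may apply \eqref{claim} with $M=M_0$, and obtain
\[
S(r')\le M_0L=\tfrac12S(r)+M_0C_1(r-r')^{-\frac a{p-1}}H .
\]
Lemma \ref{lem:it}(ii) gives \eqref{supest}.
\end{proof}

\section{Local H\"older regularity}\label{sec4}

The three lemmas of this section share the following setting. Let $A>0$ and $Q^*=Q_{8A,4}$. Let $v$ be a local weak solution of \eqref{eq} in a cylinder containing $\overline{Q^*}$, with
\begin{equation}\label{H}
\beta(1)=1,\qquad v\ge0\ \text{ in }Q^* .
\end{equation}
Put
\begin{equation}\label{defg}
g(t,x)=\chi_{Q^*}\Big(f_-(t,x)+\int_{\R^d\setminus B_4}\frac{v_-(t,y)^{p-1}}{|y|^{d+sp}}\dd y+\int_{-\infty}^{-8A}\frac{\beta(v(\tau,x))_-}{|\tau|^{1+\alpha}}\dd\tau\Big).
\end{equation}
We apply Lemma \ref{lem:cacc} to $w=(v-k)_-$ with $z_0=0$, $0<k\le1$, $T\le4A$ and $R\le2$. We have $w\le k+v_-$ and $(\beta(v)-\beta(k))_-\le\beta(k)+\beta(v)_-$, and $v_-$ vanishes in $Q^*$. Hence
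\[
F_-\le C\big(g+k^{p-1}(R-R')^{-sp}+\beta(k)(T-T')^{-\alpha}\big)\quad\text{in }Q'' .
\]
It follows that the right side of \eqref{cacc} is at most
\begin{equation}\label{rhs}
C\Big(\frac{k\beta(k)}{(T-T')^\alpha}+\frac{k^p}{(R-R')^{sp}}\Big)|Q\cap\{v<k\}|+Ck\int_{Q\cap\{v<k\}}g .
\end{equation}

We begin with a critical density lemma on intrinsic cylinders.

\begin{lemma}\label{lem:DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property. Assume \eqref{H}. Let $k\in(0,1]$, define $T$ by $T^\alpha=\beta(k)k^{1-p}$, and suppose $T\le4A$. If
\[
|\{v<k\}\cap Q_{T,1}|\le\nu|Q_{T,1}|\qquad\text{and}\qquad\|k^{1-p}g(T\cdot,\cdot)\|_\eps\le\nu,
\]
then $v\ge k/2$ in $Q_{T/2,1/2}$.
\end{lemma}

\begin{proof}
Replace $v$ by $v(Tt,x)/k$. By \eqref{scale}, this replaces $\beta$ by $\beta(k\,\cdot)/\beta(k)$, $A$ by $A/T$, and $g$ by $k^{1-p}g(Tt,x)$. So we may assume $k=T=1$. Put
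\[
k_i=\tfrac12+2^{-i-1},\qquad Q^i=Q_{k_i,k_i},\qquad Y_i=\int_{Q^i\cap\{v<k_i\}}(1+g).
\]
Let $a,b\ge0$ and $\Delta=|(a-k_i)_--(b-k_i)_-|$. At level $k_i$, the integrand of $D_-(a,b)$ is at least $\Delta/2$ on a subinterval of $[0,1]$ of length $\Delta/2$. Lemma \ref{lem:beta} therefore gives $D_-(a,b)\ge c\Delta^q$ with $q=1+1/\kappa$.

Consider $W=\min\{1,2^{i+2}(v-k_i)_-\}$ on $Q^{i+1}$. By \eqref{cacc} and \eqref{rhs}, with $Q=Q^i$ and $Q'=Q^{i+1}$, we have $E_1+E_2+E_3\le C2^{Ci}Y_i$. Moreover $W=1$ where $v<k_{i+1}$, and $\|\chi_{Q_1}(1+g)\|_\eps\le2$. Lemma \ref{lem:level}(i) yields
\[
Y_{i+1}\le C2^{Ci}Y_i^{1+\delta_0}.
\]
Since $Y_0\le2\nu|B_1|$, Lemma \ref{lem:it}(i) shows that $Y_i\to0$ if $\nu$ is small.
\end{proof}

From now on $\nu$ is fixed. The next step spreads positivity in space, starting from the assumption
\begin{equation}\label{half}
\big|\{v\ge\tfrac12\}\cap\big((-2A,-A)\times B_1\big)\big|\ge\tfrac12A|B_1| .
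\end{equation}

\begin{lemma}\label{lem:shrink}
There is $k_*\in(0,\frac18]$, depending only on the data, with the following property. Assume \eqref{H}, \eqref{half}, $A^\alpha\ge k_*^{1-p}$ and $\int g\le k_*^{p-1}A$. Then the set
\[
E=\big\{x\in B_1:\ |\{t\in(-2A,-A):v(t,x)\ge k_*\}|\ge A/8\big\}
\]
satisfies $|B_1\setminus E|\le\frac\nu2|B_1|$.
\end{lemma}

\begin{proof}
Let $k_*=2^{-j}$, with $j\ge3$ to be chosen. Let $\Sigma$ be the set of $t\in(-2A,-A)$ for which $|\{v(t)\ge\frac12\}\cap B_1|\ge\frac14|B_1|$. By \eqref{half}, $|\Sigma|\ge A/4$. Put $Z=\{v<k_*\}\cap(\Sigma\times B_1)$. For $x\in B_1\setminus E$, the section of $Z$ at $x$ has measure at least $A/8$. Hence $|B_1\setminus E|\le8|Z|/A$, and it suffices to make $|Z|/A$ small.

We use \eqref{cacc} with $Q=Q_{4A,2}$ and $Q'=Q_{2A,1}$. For $k\in[k_*,1]$, the hypotheses and $\beta(k)\le1$ show that \eqref{rhs} is at most $Ck^pA$.

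If $s<1$, take $k=2k_*\le\frac14$. On $Z$ we have $(v-k)_-\ge k_*$ and $G_+\ge c$. Therefore $|Z|\le Ck_*^{p-1}A$.

If $s=1$, take $k=2^{-i}$ with $1\le i\le j-1$, and let $Z_i=Q'\cap\{k/2<v<k\}$. The $L^1$ Poincar\'e inequality, applied to a truncation of $v(t)$, gives De Giorgi's inequality
\[
k\,|\{v(t)\le k/2\}\cap B_1|\,|\{v(t)\ge k\}\cap B_1|\le C\int_{B_1\cap\{k/2<v(t)<k\}}|Dv|\dd x .
\]
Integrating over $\Sigma$ and using H\"older's inequality, we get $k|Z|\le C(k^pA)^{1/p}|Z_i|^{1-1/p}$. The sets $Z_i$ are disjoint, so one of them has measure at most $CA/j$. Hence $|Z|\le Cj^{-(p-1)/p}A$.

In both cases the claim follows for large $j$.
\end{proof}

We now use the memory to connect the two preceding lemmas.

\begin{lemma}\label{lem:growth}
There are $A\ge1$ and $\theta,T_*,\eta_*\in(0,\frac12)$, depending only on the data, such that \eqref{H}, \eqref{half} and $\|g\|_\eps\le\eta_*$ imply
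\[
v\ge\theta\quad\text{in }Q_{T_*,1/2}.
\]
\end{lemma}

\begin{proof}
Let $k\in(0,k_*/4]$ and $T^\alpha=\beta(k)k^{1-p}$. Suppose for the moment that
\begin{equation}\label{cond}
A^\alpha\ge k_*^{1-p},\qquad 2T\le A,\qquad\int g\le k^{p-1}T .
\end{equation}
Then Lemma \ref{lem:shrink} applies. We use \eqref{cacc} for $w=(v-2k)_-$, with $Q=Q_{2T,2}$ and $Q'=Q_{T,1}$. Since $\beta(2k)\le(1+\Lambda)\beta(k)$, the quantity \eqref{rhs} is at most $Ck^pT$.

The interval $(-2A,-A)$ lies before the time $-2T$. Hence, for $(t,x)\in(-T,0)\times E$, the memory part of $F_+$ and Lemma \ref{lem:beta} give
\[
F_+(t,x)\ge\big(\beta(k_*)-\beta(k_*/2)\big)\,\frac A8\,(2A)^{-1-\alpha}\ge cA^{-\alpha}.
\]
Since $w\ge k$ where $v<k$, the third term of \eqref{cacc} yields
\[
kA^{-\alpha}\big|\{v<k\}\cap((-T,0)\times E)\big|\le Ck^pT .
\]
Adding the contribution of $B_1\setminus E$, we obtain
\begin{equation}\label{dens}
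|\{v<k\}\cap Q_{T,1}|\le\Big(\frac\nu2+C_2A^\alpha k^{p-1}\Big)|Q_{T,1}|,
\end{equation}
where $C_2$ depends on the data but not on $k$ or $A$.

We now define $A$ by $A^\alpha=\frac{\nu}{2C_2}k^{1-p}$. Then
\[
(T/A)^\alpha=2C_2\nu^{-1}\beta(k)\le Ck^\kappa .
\]
Since $p>1$, we can fix $k$ so small, depending only on the data, that the first two conditions in \eqref{cond} hold. This also fixes $A\ge1$. By Lemma \ref{lem:beta}, $\beta(k)\ge ck^{1/\kappa}$, so $T\ge2T_*$ for some $T_*\in(0,\frac12)$ depending only on the data.

Finally, $\int g\le C(A)\|g\|_\eps$. Together with \eqref{morscale}, this shows that for small $\eta_*$ the last condition in \eqref{cond} holds and $\|k^{1-p}g(T\cdot,\cdot)\|_\eps\le\nu$. By \eqref{dens} and Lemma \ref{lem:DG}, the conclusion holds with $\theta=k/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
By \eqref{scale} we may assume $z_0=0$ and $R=M=1$. The new value of $\beta(1)$ is the old value of $\beta(M)/M^{p-1}$. Thus $|u|\le1$ in $Q_1$ and $\|g_{1,1}\|_\eps\le1$. We write $C'$ and $c'$ for constants that may also depend on $\beta(1)$.

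\emph{Step 1: choice of the constants.} Take $A,\theta,T_*,\eta_*$ from Lemma \ref{lem:growth}. Fix $\rho\in(0,\frac18]$ with $8A(2\rho)^\ell\le T_*$. Let $\xi>1$ satisfy $\xi\le2^{sp}$ and $\xi^2\rho^\eps\le1$. It will be fixed in Step 2, in terms of the data. By Lemma \ref{lem:beta}, there is $\lambda\in[1-\theta,1)$, depending on $\xi$ and the data, with the following two properties:
\begin{itemize}
\item $\max\{\lambda^{-1},\lambda^{1-p}\}\le\xi$;
\item removing a fraction $1-\lambda$ from one end of an interval divides its $\mathrm d\beta$-measure by at most $\xi$.
\end{itemize}

Fix $z_1=(t_1,x_1)\in Q_{1/2}$. We construct nested intervals $[\mu_j^-,\mu_j^+]$ of length $\omega_j=2\lambda^j$, starting from $[-1,1]$, such that consecutive intervals share an endpoint. With a small $R_0>0$, they determine
\[
b_j=\beta(\mu_j^+)-\beta(\mu_j^-),\qquad R_j=\rho^jR_0,\qquad T_j^\alpha=R_j^{sp}b_j\omega_j^{1-p},\qquad\mathcal Q_j=Q_{8AT_j,4R_j}(z_1).
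\]
Whichever endpoints are retained, we have
\begin{equation}\label{ratios}
1\le b_j/b_{j+1}\le\xi,\qquad\xi^{-1}\rho^{sp}\le(T_{j+1}/T_j)^\alpha\le\xi\rho^{sp}.
\end{equation}
In particular $(\rho/2)^\ell\le T_{j+1}/T_j\le(2\rho)^\ell$, and so
\begin{equation}\label{nest}
\mathcal Q_{j+1}\subset Q_{T_*T_j,R_j/2}(z_1)\subset\mathcal Q_j .
\end{equation}
We show by induction that the intervals can be chosen so that
\begin{equation}\label{ind}
\mu_j^-\le u\le\mu_j^+\quad\text{in }\mathcal Q_j .
\end{equation}
For $R_0\le c'$ we have $\mathcal Q_0\subset Q_1$, which gives the case $j=0$.

\emph{Step 2: the tails.} Assume \eqref{ind} up to the index $j$. Let $\Phi(t,x)=(t_1+T_jt,x_1+R_jx)$, so that $\Phi(Q^*)=\mathcal Q_j$. The functions $(u\circ\Phi-\mu_j^-)/\omega_j$ and $(\mu_j^+-u\circ\Phi)/\omega_j$ have sum one, so one of them satisfies \eqref{half}. The two cases are exchanged by $u\mapsto-u$, so we assume that it is the first, and call it $v$. By \eqref{scale}, $v$ is a solution with
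\[
\tilde\beta(v)=\frac{\beta(u\circ\Phi)-\beta(\mu_j^-)}{b_j},\qquad\tilde f=R_j^{sp}\omega_j^{1-p}f\circ\Phi,
\]
and \eqref{H} holds. We estimate the corresponding function $g$ from \eqref{defg}.

For $i\le j$, the induction hypothesis gives on $\Phi^{-1}(\mathcal Q_{j-i})$ the bounds
\begin{equation}\label{shell}
v_-\le\frac{\omega_{j-i}-\omega_j}{\omega_j}\le\xi^i-1,\qquad\tilde\beta(v)_-\le\frac{b_{j-i}-b_j}{b_j}\le\xi^i-1 .
\end{equation}
Moreover $u\ge\mu_0^-$ in $Q_1$ and $\mu_0^-<0$. Hence we have everywhere
\begin{equation}\label{far}
v_-\le\xi^j-1+\omega_j^{-1}\big(|u|\chi_{Q_1^c}\big)\circ\Phi,\qquad\tilde\beta(v)_-\le\xi^j-1+b_j^{-1}\big(|\beta(u)|\chi_{Q_1^c}\big)\circ\Phi .
\end{equation}
Split the spatial integral in \eqref{defg} at the radii $4\rho^{-i}$, $0\le i\le j$. Split the time integral at the points $|\tau|=8AT_{j-i}/T_j$, which satisfy $|\tau|^{-\alpha}\le(2\rho)^{isp}$. We use \eqref{shell} on the bounded pieces and \eqref{far} on the two unbounded ones. For the latter, note that $|y-x_1|\ge|y|/2$ if $|y|\ge1$, that $t_1-\tau\ge c|\tau|$ if $\tau\le-1$, and that $T_j^\alpha/b_j=R_j^{sp}\omega_j^{1-p}$. The result is
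\[
g\le C\,\Theta(\xi)\chi_{Q^*}+CR_j^{sp}\omega_j^{1-p}\,g_{1,1}\circ\Phi,\qquad
\Theta(\xi)=\sum_{i\ge1}\big((\xi^i-1)^{p-1}+\xi^i-1\big)(2\rho)^{(i-1)sp}.
\]
We have $\omega_j^{1-p}\le\xi^j$, and \eqref{ratios} gives $\min\{T_j^{1/\ell},R_j\}\ge c'R_j\xi^{-j/(sp)}$. By \eqref{morscale},
\[
\|g\|_\eps\le C\,\Theta(\xi)+C'\xi^{2j}R_j^\eps\le C\,\Theta(\xi)+C'R_0^\eps .
\]
By dominated convergence, $\Theta(\xi)\to0$ as $\xi\downarrow1$. We fix $\xi$, depending only on the data, so that the first term is at most $\eta_*/2$. This fixes $\lambda$. We then fix $R_0$, depending also on $\beta(1)$, so that the second term is at most $\eta_*/2$. These choices are independent of $j$ and $z_1$.

\emph{Step 3: conclusion.} Lemma \ref{lem:growth} gives $u\ge\mu_j^-+\theta\omega_j$ in $Q_{T_*T_j,R_j/2}(z_1)$. Put $\mu_{j+1}^+=\mu_j^+$ and $\mu_{j+1}^-=\mu_j^-+(1-\lambda)\omega_j$. Since $1-\lambda\le\theta$, \eqref{nest} shows that \eqref{ind} holds for $j+1$.

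Each $\mathcal Q_j$ contains $Q_{c'(\rho/2)^j}(z_1)$. With $\gamma=\log\lambda/\log(\rho/2)\in(0,1)$, we conclude that
\[
\operatorname*{ess\,osc}_{Q_r(z_1)}u\le C'r^\gamma\qquad\text{for all }z_1\in Q_{1/2},\ 0<r\le c' .
\]
Two points of $Q_{1/2}$ with $|t-\tau|^{1/\ell}+|x-y|=r$ lie in a common cylinder $Q_{2r}(z_1)$ with $z_1\in Q_{1/2}$. Together with $|u|\le1$, this gives the H\"older bound for all pairs of Lebesgue points, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may take $z_0=0$ and $R=1$. H\"older's inequality gives $\fint_{Q_\rho(z)}|h|\le C\rho^{-\ell/q-d/r}\|h\|_{L^q_tL^r_x}$. We use this for $\rho\le1$, and the $L^1$ norm for $\rho>1$. With
\[
\eps=2s-\max\Big\{\frac\ell q+\frac dr,\ \frac\ell{q_1},\ \frac d{r_1}\Big\}>0,
\]
we find that $\M_\eps(0;1,\frac12)$ is bounded by a multiple of the last three terms of the asserted estimate. Now apply \eqref{supest}, and then Theorem \ref{thm:hol} on $Q_{1/2}$. Here $\M_\eps(0;\frac12,\frac12)\le C\M_\eps(0;1,\frac12)$ and $\beta(M)/M^{p-1}=1$.
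\end{proof}

\section{Optimality of the assumptions}\label{sec5}

The necessity of the Morrey condition comes from the term $F_\mp$ on the left side of \eqref{cacc}.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Sufficiency follows from Theorem \ref{thm:hol}. For the converse, fix $Q_R(z_0)\Subset I\times\Omega$ and a cylinder $\hat Q\Subset I\times\Omega$ containing its closure. Suppose $[u]_{\gamma;\hat Q}<\infty$. Decreasing $\gamma$, we may assume that $\gamma\max\{p-1,\kappa\}<sp$. Put $\eps=\gamma\min\{p-1,\kappa\}$. In this proof the constants may depend on $u,f,\beta$ and the two fixed cylinders.

Let $Q'=Q_r(z_1)$ meet $Q_R(z_0)$. For $r\le r_0$ with $r_0$ small, the cylinder $Q=Q_{2r}(z_1)$ lies in $\hat Q$, at distance at least $c$ from its boundary. Put $k=\sup_Qu+r^\gamma$ and $w=(u-k)_-$. By Lemma \ref{lem:beta}, $\beta$ is locally $\kappa$-H\"older continuous, so
\[
r^\gamma\le w\le Cr^\gamma,\qquad|\beta(u)-\beta(k)|\le Cr^{\gamma\kappa}\qquad\text{in }Q .
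\]
Let $(t,x)\in Q''$, and let $y$ and $\tau$ be as in the integrals defining $F_-$. Then
\[
(u(t,y)-k)_-\le C|x-y|^\gamma,\qquad(\beta(u(\tau,x))-\beta(k))_-\le C(t-\tau)^{\gamma\kappa/\ell}.
\]
Inside $\hat Q$ this follows from H\"older continuity, and outside $\hat Q$ from the lower bound on $u$. Since $f_-$ is bounded, we get $F_-\le Cr^{\eps-sp}$ in $Q''$. Dividing \eqref{cacc} by $r^\gamma|Q'|$ gives
\[
\fint_{Q'}F_+\le Cr^{\eps-sp}.
\]

The lower bounds on $u$ and $f$ imply $|u|\le(u-k)_++C$, $|\beta(u)|\le(\beta(u)-\beta(k))_++C$ and $|f|\le f_++C$. Also $u$ is bounded in $\hat Q$. Therefore $g_{R,R}\le C(1+F_+)$ in $Q'$. This gives the Morrey bound for $r\le r_0$. For $r>r_0$ it follows from $g_{R,R}\in L^1$ and $N>sp$.
\end{proof}

In the next two remarks we consider $\partial_t^\alpha+(-\Delta)^s$ with $s<1$. Its fundamental solution vanishes for $t\le0$, and for $t>0$ it is
\[
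Y(t,x)=\int_0^\infty P_r(x)\pi_r(t)\dd r .
\]
Here $P_r$ is the heat kernel of $(-\Delta)^s$, and $\pi_r\ge0$ has Laplace transform $e^{-r\lambda^\alpha}$. We recall the classical facts that $0<P_r(x)\le Cr|x|^{-d-2s}$, that $P_r(0)=cr^{-d/(2s)}$, and that $\pi_r(t)\ge crt^{-1-\alpha}$ for $r\le t^\alpha$. Together with the Laplace transform, they give
\begin{equation}\label{Y}
\int_{\R^d}Y(t,x)\dd x=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad Y(t,x)\le\frac{Ct^{2\alpha-1}}{|x|^{d+2s}},\qquad Y(t,0)=\infty\ \text{ if }d\ge4s .
\end{equation}
Moreover $|(i\tau)^\alpha+|\xi|^{2s}|\ge c(|\tau|^\alpha+|\xi|^{2s})$. By Plancherel's theorem, $Y*h$ has finite $\dot H^{\alpha/2}_tL^2_x$ and $L^2_t\dot H^s_x$ seminorms if $h$ belongs to $\dot H^{-\alpha/2}_tL^2_x$ or to $L^2_t\dot H^{-s}_x$.

\begin{remark}\label{rem:exp}
Corollary \ref{cor} fails at both endpoint exponents for the tails, even when $f=0$. Take $I\times\Omega=(-1,1)\times B_1$.

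(a) Let $a(t)=|t|^{-\alpha}|\log|t||^{-1}\chi_{(-1/2,0)}$. Then $a\in L^{1/\alpha}$, and hence $a\in L^{2/(1+\alpha)}\subset\dot H^{-\alpha/2}$. Take $0\le\phi\in C_c^\infty(\R^d\setminus\overline{B_3})$ with $\phi\not\equiv0$, and $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Then $\psi=-\zeta(-\Delta)^s\phi\ge0$, and
\[
u=a(t)\phi(x)+Y*(a\psi)
\]
is a nonnegative solution in the class of Corollary \ref{cor}. By \eqref{Y}, the $C^1_x$ norm of the second summand is at most $Ct_+^{\alpha-1}*a$, which belongs to $L^b_{\rm loc}$ for all $b<\infty$. So $\tail$ is bounded and $\Tail\in L^{1/\alpha}_t$. On the other hand $\Tail\ge ca(t)$, and $r^{2s}\fint_{-r^\ell}^0a\ge c/|\log r|$ for small $r$. By Theorem \ref{thm:nec}, $u$ is not locally H\"older continuous.

(b) Let $d>2s$ and $b(x)=|x|^{-2s}|\log|x||^{-1}\chi_{B_{1/2}}$. Then $b\in L^{d/(2s)}$, and hence $b\in L^{2d/(d+2s)}\subset\dot H^{-s}$. Take $0\le\phi\in C_c^\infty((-4,-3))$ with $\phi\not\equiv0$, and $0\le\zeta\in C_c^\infty((-2,2))$ with $\zeta=1$ on $I$. Then $\psi=-\zeta\partial_t^\alpha\phi\ge0$, and
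\[
u=\phi(t)b(x)+Y*(\psi b)
\]
is again a nonnegative solution in that class. The second summand is bounded in $L^1_x\cap L^{d/(2s)}_x$, uniformly in $t$. So $\Tail$ is bounded and $\tail\in L^{d/(2s)}_x$. Since $\tail\ge cb(x)$, Theorem \ref{thm:nec} again rules out local H\"older continuity.
\end{remark}

\begin{remark}\label{rem:radius}
In Corollary \ref{cor} the tails cannot start at radius $R$, even when $q_1=r_1=\infty$ and only the H\"older seminorm is kept on the left. Let $\alpha\ge\frac12$ and $d\ge4s$. For $n\ge2$, take smooth probability densities $\phi_n$ supported in $B_{1/n}$ and $a_n$ supported in $(-1-2\sigma_n,-1-\sigma_n)$. Here $\sigma_n\in(0,\frac1n)$ is so small that $\sigma_n^\alpha\|\phi_n\|_{L^\infty}\le1$. Then $u_n=Y*(a_n\phi_n)$ is smooth and solves the homogeneous equation for $t>-1-\sigma_n$. By \eqref{Y},
\[
\int_{Q_1}u_n+\sup_{-1<t<0}\Tail(u_n(t);0,1)\le C,\qquad\sup_x\tail(u_n(x);0,1)\le C\sigma_n^\alpha\|\phi_n\|_{L^\infty}\le C .
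\]
A H\"older estimate in terms of these quantities would make $u_n$ uniformly bounded in $Q_{1/4}$. But $u_n\to Y(1+\cdot,\cdot)$ in $L^1(Q_1)$. This limit is essentially unbounded in $Q_{1/4}$, because $Y$ is lower semicontinuous and $Y(t,0)=\infty$.
\end{remark}

\begin{remark}
For general exponents, boundedness cannot be dropped from Theorem \ref{thm:hol}. Let $p(1-\alpha)>m+1$ and $a=\alpha/(p-1-m)$. Then $ap<1$ and $am+\alpha=a(p-1)<1$. We have
\[
\partial_t^\alpha t_+^{-am}=\frac{\Gamma(1-am)}{\Gamma(1-am-\alpha)}\,t_+^{-am-\alpha},
\]
where the powers are taken to be zero for $t\le0$. It follows that, for a suitable $c>0$, the function $u=c\,t_+^{-a}|x|^{p/(p-1-m)}$ is a local weak solution of $\partial_t^\alpha u^m=\Delta_pu$ in $(-1,1)\times B_1$. Its tails in time are bounded, but $u$ is not locally bounded.
\end{remark}

\end{document}
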